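# Isoperimetry along Wasserstein geodesics, and the failure of the log-Sobolev and KLS inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(\mu_t)$ be the Wasserstein geodesic between two 1-strongly log-concave measures on $\mathbb R^n$. We prove the dimension-free isoperimetric inequality
$$\mu_t(A^r\setminus A)\ge \frac{c\,r}{\log(1/r)}\,\mu_t(A)(1-\mu_t(A)),$$
and show that a logarithmic loss is unavoidable. We also show that for generic endpoints no interior $\mu_t$ satisfies a logarithmic Sobolev inequality, which answers a question of Han and Zhu. For generic log-concave endpoints, no interior $\mu_t$ satisfies even a Poincaré inequality.

## 1. Introduction

A probability measure $e^{-V}dx$ is *$\kappa$-strongly log-concave* if $V-\kappa|x|^2/2$ is convex, with the value $+\infty$ allowed. Given $\mu_0,\mu_1$, let $\pi$ be their quadratic optimal plan, and let $\mu_t$ be its image under $(x,y)\mapsto(1-t)x+ty$. Write $A^r=\{z:\operatorname{dist}(z,A)\le r\}$. Let $C_P$ and $C_{LS}$ be the best constants in
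$$\operatorname{Var}f\le C_P\int|\nabla f|^2,\qquad \operatorname{Ent}f^2\le 2C_{LS}\int|\nabla f|^2 .$$
The letters $c,C$ denote positive universal constants unless a dependence is indicated.

Strongly log-concave measures satisfy dimension-free isoperimetric, log-Sobolev, Talagrand and Poincaré inequalities. For $n\ge2$ the interpolants $\mu_t$ need not be log-concave, and one wants to know which of these inequalities they inherit.

### Previous results

Suppose $\mu_i$ is $\kappa_i$-strongly log-concave, and put $\sigma_t=(1-t)\kappa_0^{-1/2}+t\kappa_1^{-1/2}$.

* Han and Zhu [HZ1] proved $C_P(\mu_t)\le\sigma_t^2$, answering a question of Aishwarya and Rotem [AR].
* Gozlan, Malamut and Waldspurger [GMW] strengthened this to the sharp Talagrand inequality $T_2$. In dimension one they also controlled the Cheeger constant.
* Han and Zhu [HZ2, §11.5] ask what happens to the log-Sobolev constant.
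* For log-concave measures without curvature, the KLS theorem [BKL, BK] gives $C_P\le C\|\mathrm{Cov}\|_{op}$. It was known that $\sqrt{C_P(\mu_t)}$ can fail slightly to be convex in $t$ [HZ1], and can be infinite for endpoints that are not log-concave [GMW].

For $\kappa_i=1$, small $r$ and $\mu_t(A)=1/2$, the Poincaré inequality gives $\mu_t(A^r\setminus A)\ge cr^2$. To my knowledge, no better dimension-free order was known. The exponent 2 cannot be improved using $T_2$, or even a log-Sobolev inequality: the densities proportional to $|x|^\alpha$ on $[-1,1]$, $0<\alpha<1$, satisfy both.

### New results

**Theorem 1.** *Let $\mu_i$ be $\kappa_i$-strongly log-concave on $\mathbb R^n$, with $\kappa_i>0$. For all $t\in[0,1]$, all Borel sets $A$ and all $0<r\le1/2$,*
$$\mu_t(A^{\sigma_tr}\setminus A)\ \ge\ \frac{c\,r}{\log(1/r)}\;\mu_t(A)\bigl(1-\mu_t(A)\bigr).$$
*If $\kappa_0=\kappa_1=1$, the same inequality holds for the plan $\pi$ on $\mathbb R^{2n}$, with $\sigma_t$ replaced by 1.*

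**Theorem 2.** *For all large $m$ and all $0<r\le2^{-m}$, there are even 1-strongly log-concave measures $\mu_0,\mu_1$ on $\mathbb R^{2m}$, with $\mu_0$ Gaussian, and a set $A$ such that*
$$\tfrac13\le\mu_{1/2}(A)\le\tfrac23,\qquad \mu_{1/2}(A^r\setminus A)\le Cr/\sqrt m .$$
*In particular the Cheeger constant of $\mu_{1/2}$ is at most $C/\sqrt m$, and $\log(1/r)$ in Theorem 1 cannot be replaced by $o(\sqrt{\log(1/r)})$.*

**Theorem 3.** *Let $n\ge2$, and use the $W_2$ topology.*

(a) *Among pairs of 1-strongly log-concave measures on $\mathbb R^n$, those with $C_{LS}(\mu_t)=\infty$ for all $t\in(0,1)$ form a dense $G_\delta$ set.*

(b) *Among pairs of absolutely continuous log-concave measures on $\mathbb R^n$, those with $C_P(\mu_t)=\infty$ for all $t\in(0,1)$ form a dense $G_\delta$ set.*

The interpolants in (a) satisfy no Gaussian isoperimetric inequality, and they are not Lipschitz images of a Gaussian. By (b), the KLS inequality does not propagate along geodesics with any constant, even in the plane. I do not determine the exact power of the logarithm in Theorem 1, which lies between $1/2$ and $1$.

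### Method

The main step towards Theorem 1 is a dimension-free linearization of the Brenier map, with a quadratic remainder in weak $L^1$ (Theorem 8). It rests on a weak-type $(1,1)$ version of the Bochner estimates of [HZ1]. This in turn uses the positivity of the Weitzenböck curvature of Kolesnikov's Hessian metric on 2-forms. We then inflate a set in many small steps and show that most trajectories are nearly straight.

Each step uses the coupling of [GMW]. The idea of replacing the Calderón–Zygmund decomposition by an obstacle problem comes from the work of Ouyang, Spector and Stockdale on the Riesz transform [OSS].

## 2. A weak-type Bochner inequality

In Sections 2 and 3, $\mu=e^{-V}dx$ and $\nu=e^{-W}dy$ are smooth, with $I\le D^2V,D^2W\le\Lambda I$. No estimate will depend on $\Lambda$ or $n$.

Call a probability density $\rho$ with respect to $\mu$ *regular* if it is smooth, positive, and equal to 1 outside a compact set. We use two standard facts.

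* **Regularity.** For regular $\rho$, the Brenier map from $\rho\mu$ to $\nu$ is a smooth diffeomorphism [CF]. Its derivative is bounded by Caffarelli's theorem. That theorem needs only an upper Hessian bound on the source potential and a positive lower bound on the target potential [K2, Theorem 2.2].
* **Stability.** If $\frac12\le\rho_j\le2$ and $\rho_j\to\rho$ in $L^2(\mu)$, these Brenier maps converge in measure. See [V, Theorem 5.20 and the proof of Corollary 5.23].

Let $\nabla\Phi$ transport $\mu$ to $\nu$, and put $H=D^2\Phi$. Both $H$ and $H^{-1}$ are bounded. The plan $\pi$ lives on the graph $\Gamma=\{p=(x,y):y=\nabla\Phi(x)\}$. We use either $x$ or $y$ as a coordinate on $\Gamma$. All norms refer to $\pi$, and
$$\|f\|_w=\sup_{\lambda>0}\lambda\,\pi(|f|>\lambda).$$
This quasi-norm satisfies $\|f+g\|_w\le2\|f\|_w+2\|g\|_w$.

### The $L^2$ estimate

Call $\psi$ *admissible* if it is smooth, $\Psi=D^2\psi$ is positive definite, and $\Psi,\Psi^{-1}$ are bounded. Then $\Psi$ is a complete Riemannian metric. For a vector field $X$ put
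$$\operatorname{div}_\mu X=\operatorname{tr}DX-\nabla V\cdot X,\qquad \operatorname{curl}_\psi X=d(\Psi X\cdot dx).$$
Differential forms are measured in the metric $\Psi$. The length $|X|$ is always Euclidean, and matrices carry the Hilbert–Schmidt norm.

Let $M=\Psi^{1/2}DX\,\Psi^{-1/2}$. Since $D^3\psi$ is symmetric,
$$|\operatorname{curl}_\psi X|^2=\tfrac12\|M-M^T\|^2=\|M\|^2-\operatorname{tr}\bigl((DX)^2\bigr).$$
For compactly supported $X$, two integrations by parts give [HZ1, Lemma 2.1]
$$\int(\operatorname{div}_\mu X)^2d\mu=\int\bigl[\operatorname{tr}((DX)^2)+D^2V(X,X)\bigr]d\mu .$$
Consequently
$$\|X\|_2^2+\|M\|_2^2\le\|\operatorname{div}_\mu X\|_2^2+\|\operatorname{curl}_\psi X\|_2^2. \tag{1}$$
By cutoff and Fatou's lemma, (1) holds on the class $\mathcal X_\psi$ of fields in $L^2\cap H^1_{loc}$ whose divergence and curl lie in $L^2$.

For $\psi=\Phi$, the weighted manifold $(\Gamma,H,\pi)$ is unchanged if we exchange $(x,\mu,\Phi)$ and $(y,\nu,\Phi^*)$. The vector with $x$-components $X$ has $y$-components $HX$. Hence, when $\psi=\Phi$, the right side of (1) also bounds $\|HX\|_2^2$.

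### Curvature on 2-forms

Let $\delta$ be the adjoint of $d$ for the metric $\Psi$ and the measure $\mu$, and let $\Delta=d\delta+\delta d$. By completeness, $\Delta$ is essentially self-adjoint on compactly supported forms. It has a Weitzenböck decomposition $\Delta=\nabla^*\nabla+\mathcal R$; see [Bu]. On functions, $\mathcal R=0$.

**Lemma 4.** *For $\psi=\Phi$ we have $\mathcal R\ge2$ on 2-forms.*

*Proof.* In an orthonormal frame, let $K_l$ be the symmetric matrix $D^3\Phi(e_l,\cdot,\cdot)$, and identify 2-forms with antisymmetric matrices. The curvature operator, normalized to be the identity on the unit sphere, and the weighted Ricci tensor are [K1]
$$\mathrm{Rm}(\omega)=-\tfrac14\sum_lK_l\omega K_l,\qquad \mathrm{Ric}_\pi=\tfrac14\sum_lK_l^2+Q .$$
Here $Q$ is the bilinear form $\frac12(D^2V+H\,D^2W\,H)$. It is at least $\frac12(I+H^2)\ge H$, so $Q\ge I$ in our frame. The Weitzenböck formula on 2-forms reads
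$$\mathcal R\omega=\mathrm{Ric}_\pi\,\omega+\omega\,\mathrm{Ric}_\pi-2\,\mathrm{Rm}(\omega).$$
The third-derivative terms form a square:
$$\langle\mathcal R\omega,\omega\rangle=\tfrac14\sum_l|K_l\omega+\omega K_l|^2+\langle Q\omega+\omega Q,\omega\rangle\ge2|\omega|^2.\qquad\square$$

**Lemma 5.** *Let $F\in L^2$ be either a function of mean zero, with $\psi$ any admissible potential, or a 2-form, with $\psi=\Phi$. For each $\lambda>0$ we can write $F=\Delta\omega+G$, with $\omega$ in the domain of $\Delta$ and*
$$\pi(\omega\ne0)\le\|F\|_1/\lambda,\qquad \|G\|_2^2\le\lambda\|F\|_1 .$$

*Proof.* Minimize the convex, lower semicontinuous functional
$$\tfrac12\|\Delta^{1/2}\omega\|_2^2-\langle F,\omega\rangle+\lambda\|\omega\|_1$$
on $L^2$. On 2-forms it is coercive by Lemma 4. On functions it is coercive because the Poincaré inequality for $\mu$ controls the mean-zero part and the last term controls the mean.

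The last term is continuous on $L^2$. Hence the minimizer satisfies $\Delta\omega=F-G$, where $|G|\le\lambda$ everywhere and $G=\lambda\omega/|\omega|$ on $\Omega=\{\omega\neq0\}$. By elliptic regularity $\omega\in H^2_{loc}$. Its first and second derivatives therefore vanish almost everywhere off $\Omega$, and $G=F$ there.

Let $s_\epsilon=\omega/(|\omega|^2+\epsilon^2)^{1/2}$. Pointwise, $\langle\nabla\omega,\nabla s_\epsilon\rangle\ge0$ and $\langle\mathcal R\omega,s_\epsilon\rangle\ge0$. Since $\nabla\omega\in L^2$, integration by parts with a cutoff gives $\langle\Delta\omega,s_\epsilon\rangle_{L^2}\ge0$. Letting $\epsilon\to0$ yields $\lambda\pi(\Omega)\le\int_\Omega|F|$. It follows that $\|G\|_1\le\|F\|_1$, and both claims follow. $\square$

**Proposition 6.** *Let $X\in\mathcal X_\psi$.*

(a) *If $\operatorname{curl}_\psi X=0$, then $\|X\|_w\le2\|\operatorname{div}_\mu X\|_1$.*

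(b) *If $\psi=\Phi$, then both $\|X\|_w$ and $\|HX\|_w$ are at most $2(\|\operatorname{div}_\mu X\|_1+\|\operatorname{curl}_\Phi X\|_1)$.*

*Proof.* Let $\alpha=\Psi X\cdot dx$ and $S=\|\delta\alpha\|_1+\|d\alpha\|_1$. Lemma 5 gives
$$\delta\alpha=\Delta\omega_0+G_0,\qquad d\alpha=\Delta\omega_2+G_2 .$$
In case (a) we take $\omega_2=G_2=0$. Put $\alpha'=\alpha-d\omega_0-\delta\omega_2$. Then $\alpha'=\alpha$ outside a set of measure at most $S/\lambda$.

We have $\delta\alpha'=G_0$ and $d\alpha'=G_2+\delta d\omega_2$. The closed form $d\alpha'$ is orthogonal to $\delta d\omega_2$, so $\|d\alpha'\|_2\le\|G_2\|_2$. By (1), the field $X'$ corresponding to $\alpha'$ satisfies $\|X'\|_2^2\le\lambda S$. In case (b), also $\|HX'\|_2^2\le\lambda S$. Chebyshev's inequality at level $\lambda$ finishes the proof. $\square$

For $g\in L^2$ of mean zero, the Lax–Milgram theorem gives a unique field $\mathcal T_\psi g=\Psi^{-1}\nabla u\in\mathcal X_\psi$ with divergence $g$ and zero curl. Define the $\mathbb R^{2n}$-valued field
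$$\mathcal Tg=(\mathcal T_\Phi g,\ H\mathcal T_\Phi g).$$
It is the Riemannian gradient on $\Gamma$ of the solution of $-\Delta u=g$, so its definition is symmetric in the two endpoints. By Proposition 6,
$$\|\mathcal Tg\|_w\le C\|g\|_1. \tag{2}$$

## 3. Linearizing the Brenier map

For a convex function $\varphi$, define $F_\varphi:\Gamma\to\Gamma$ almost everywhere by
$$F_\varphi(x,y)=\bigl(\nabla\Phi^*(\nabla\varphi(x)),\ \nabla\varphi(x)\bigr).$$
For smooth $\varphi$ put $\mathcal J[\varphi]=e^{V-W(\nabla\varphi)}\det D^2\varphi$, so that $\mathcal J[\Phi]=1$. Convexity of $W$ and concavity of $\log\det$ give
$$\mathcal J[\tfrac12(\Phi+\varphi)]^2\ge\mathcal J[\varphi]\quad\text{at every point where }D^2\varphi\ge0. \tag{3}$$

We first treat a half step, whose Hessian is automatically at least $H/2$.

**Lemma 7.** *Let $\frac12\le\rho\le2$ be a probability density, let $\nabla\chi$ be the Brenier map from $\rho\mu$ to $\nu$, and let $\psi=\frac12(\Phi+\chi)$. Then*
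$$\|F_\psi-\mathrm{id}-\tfrac12\mathcal T(\rho-1)\|_w\le C\|\rho-1\|_2^2 .$$

*Proof.* By stability we may assume that $\rho$ is regular, so that $\psi$ is admissible. Put $\epsilon=\|\rho-1\|_2$, $g=\frac12(\rho-1)$ and $(x',y')=F_\psi(x,y)$. Since $\log s\ge s-1-(s-1)^2$ for $s\ge\frac12$, (3) gives
$$\log\mathcal J[\psi]\ge g-\tfrac12(\rho-1)^2 .$$
The two displacements below are Lipschitz and their divergences have at most quadratic growth. In particular, these divergences are in $L^2$ and have mean zero.

*The $y$-component.* The matrix $D_yy'$ is similar to $P=H^{-1/2}\Psi H^{-1/2}\ge\frac12I$, and $\mathcal J[\psi]=e^{W(y)-W(y')}\det P$. Put $\mathcal E=\operatorname{tr}(P-I-\log P)\ge0$. By convexity of $W$,
$$\operatorname{div}_\nu(y'-y)\ge\operatorname{tr}(P-I)+W(y)-W(y')\ge\mathcal E+g-\tfrac12(\rho-1)^2 .$$
Since $\operatorname{div}_\nu(y'-y)-g$ has mean zero, this one-sided bound implies
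$$\|\operatorname{div}_\nu(y'-y)-g\|_1\le\epsilon^2,\qquad \|\mathcal E\|_1\le\epsilon^2 . \tag{4}$$
The field $y'-y=\nabla_x(\psi-\Phi)$ is the $y$-component of a Riemannian gradient on $\Gamma$. Proposition 6(b) therefore gives $\|y'-y-H\mathcal T_\Phi g\|_w\le2\epsilon^2$.

*The $x$-component.* The matrix $D_xx'=H(x')^{-1}\Psi(x)$ has positive eigenvalues. The equation $\mathcal J[\Phi](x')=1$ gives $\mathcal J[\psi]=e^{V(x)-V(x')}\det D_xx'$. The same argument, now using convexity of $V$, shows
$$\|\operatorname{div}_\mu(x'-x)-g\|_1\le\epsilon^2 .$$
Since $\Psi D_xx'$ is symmetric, $\operatorname{curl}_\psi(x'-x)=0$. Put $X=\mathcal T_\psi g$. Proposition 6(a) gives $\|x'-x-X\|_w\le2\epsilon^2$.

It remains to compare $X$ with $\mathcal T_\Phi g$, which has the same divergence. The matrix $M=\Psi^{1/2}DX\,\Psi^{-1/2}$ is symmetric, and $\|M\|_2\le\epsilon$ by (1). At a given point choose linear coordinates in which $H=I$ and $\Psi=\operatorname{diag}(\lambda_i)$. The $\lambda_i\ge\frac12$ are the eigenvalues of $P$, and $\|M\|^2=\operatorname{tr}((DX)^2)$ is unchanged. In these coordinates,
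$$|\operatorname{curl}_\Phi X|^2=\frac12\sum_{i,j}M_{ij}^2\frac{(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j}\le4\|M\|^2\max_i\frac{(\lambda_i-1)^2}{\lambda_i}\le C\|M\|^2\,\mathcal E .$$
By (4) and Cauchy–Schwarz, $\|\operatorname{curl}_\Phi X\|_1\le C\epsilon^2$. Proposition 6(b) gives $\|X-\mathcal T_\Phi g\|_w\le C\epsilon^2$. $\square$

Next we show that a full step coincides with a half step outside a small set. The tool is a Monge–Ampère obstacle problem, solved by partial transport in the spirit of [CM].

**Theorem 8.** *Let $J$ be a probability density with $|J-1|\le\frac18$, and let $\nabla\psi$ be the Brenier map from $J\mu$ to $\nu$. For $0<\lambda\le1$,*
$$\pi\bigl(|F_\psi-\mathrm{id}-\mathcal T(J-1)|>\lambda\bigr)\le C\|J-1\|_2^2/\lambda .$$

*Proof.* By stability we may assume that $J$ is regular and not identically 1. Put $\epsilon=\|J-1\|_2$ and $\beta=2\psi-\Phi$.

*Step 1: $\psi-\Phi$ is bounded below.* Choose $b$ such that $\psi+b>\Phi$ on the support of $J-1$ and the set $\{\psi+b=\Phi\}$ is null. Let $\varphi=\max(\psi+b,\Phi)$. Off that null set, $\nabla\varphi$ is an injective local diffeomorphism and $\mathcal J[\varphi]=J$. Thus $\nabla\varphi_\#(J\mu)\le\nu$. Equality holds because both are probability measures. Uniqueness of the Brenier map gives $\varphi=\psi+b$.

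Hence $\beta\ge\Phi-2b$. The Legendre transform $\beta^*$ is therefore finite, with at most quadratic growth, and the supremum defining it is attained.

*Step 2: the obstacle problem.* Add an isolated point $*$ to $\mathbb R^n$. Couple $\frac12\mu+\frac12\delta_*$ with $\nu$ so as to maximize the surplus, defined as $x\cdot y$ at $(x,y)$ and as $\beta^*(y)$ at $(*,y)$. Apply Kantorovich duality [V, Theorem 5.10(iii)], normalizing the potential at $*$ to be zero. We obtain a finite convex function $w\ge\beta^*$ and a decomposition $\nu=\nu_1+\nu_2$ with
$$\nabla w_\#\nu_1=\tfrac12\mu,\qquad w=\beta^*\quad\nu_2\text{-a.e.}$$

Let $\chi=w^*\le\beta$, $\mathcal C=\{\chi=\beta\}$ and $\eta=\nabla w_\#\nu$. Suppose $w$ is differentiable at $y$ and $w(y)=\beta^*(y)=x\cdot y-\beta(x)$. Then $\chi(x)\ge x\cdot y-w(y)=\beta(x)$, so $x\in\mathcal C$ and $x=\nabla w(y)$. Therefore $\eta\ge\frac12\mu$, with equality off $\mathcal C$.

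At $x\in\mathcal C$ the smooth function $\beta$ touches the convex function $\chi$ from above. So $\partial\chi(x)=\{\nabla\beta(x)\}$ and $D^2\beta(x)\ge0$. For Borel $B\subset\mathcal C$, the area formula and (3) give
$$\eta(B)\le\nu(\nabla\beta(B))\le\int_B\mathcal J[\beta]\,d\mu\le\int_BJ^2d\mu .$$
Thus $\eta=\rho\mu$ with $\frac12\le\rho\le J^2\le2$, and $\nabla\chi$ is the Brenier map from $\rho\mu$ to $\nu$.

*Step 3: conclusion.* We have $0\le J^2-\rho\le1$ and $\int(J^2-\rho)\,d\mu=\epsilon^2$. Off $\mathcal C$, moreover, $J^2-\rho\ge\frac14$. Hence
$$\mu(\mathcal C^c)\le4\epsilon^2,\qquad \|\tfrac12(\rho-1)-(J-1)\|_1\le\epsilon^2,\qquad \|\rho-1\|_2\le4\epsilon .$$
On $\mathcal C$ we have $F_\psi=F_{(\Phi+\chi)/2}$. Lemma 7 and (2) finish the proof. $\square$

The map $F=F_\psi$ is a bijection of $\Gamma$ modulo null sets, and $\pi(F(B))=\int_BJ\,d\pi$. Put $J'=1/(J\circ F^{-1})$. Then $\nabla\psi^*$ is the Brenier map from $J'\nu$ to $\mu$. So $F^{-1}$ is the same construction for $J'$ with the endpoints exchanged. Since $\mathcal T$ is symmetric in the endpoints, **Theorem 8 also holds for the pair $(F^{-1},J')$**, provided $|J'-1|\le\frac18$.

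## 4. Proof of Theorem 1

First work in the setting of Section 2. Let $A\subset\Gamma$ be Borel, with $v=\pi(A)(1-\pi(A))>0$. Fix a large integer $m$ and put $\theta=1/m$.

**Inflating the set.** Start with $A_0=A$. Given $A_k$, put
$$a_k=\pi(A_k),\qquad v_k=a_k(1-a_k),\qquad g_k=1_{A_k}-a_k .$$
Let $F_k$ be the map of Theorem 8 for $J_k=1+\theta g_k$, and set $A_{k+1}=F_k(A_k)$. Then $a_{k+1}=a_k+\theta v_k$, and $1-\theta\le v_{k+1}/v_k\le1+\theta$. Hence
$$v/4\le v_k\le3v\quad(k\le m),\qquad a_m-a_0\ge v/4 .$$

Take $p_0$ with law $\pi$ and let $p_{k+1}=F_k(p_k)$. For $k\le m$, the law of $p_k$ lies between $\pi/3$ and $4\pi$. In particular,
$$\mathbb P(p_0\in A,\ p_m\notin A)=\mathbb P(p_m\in A_m\setminus A)\ge v/12. \tag{5}$$

**Most trajectories are nearly straight.** The inverse density $J_{k-1}'$ equals $a_{k-1}/a_k$ on $A_k$ and $(1-a_{k-1})/(1-a_k)$ off $A_k$. Thus
$$J'_{k-1}=1-\theta'g_k,\qquad \theta'=\theta v_{k-1}/v_k=\theta+O(\theta^2).$$
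Apply Theorem 8 to $F_k$ and to $F_{k-1}^{-1}$, both at the point $p_k$. The linear terms add up to $(\theta-\theta')\mathcal Tg_k$, which is controlled by (2) because $\|g_k\|_1=2v_k$. For $\xi_k=p_{k+1}-2p_k+p_{k-1}$ and $0<\lambda\le1$, we obtain
$$\mathbb P(|\xi_k|>\lambda)\le C\theta^2v/\lambda. \tag{6}$$
Theorem 8 and (2) also give $\mathbb P(|p_1-p_0|>\lambda)\le C\theta v/\lambda$.

Integrating (6) and summing over $1\le k<m$,
$$\mathbb E\sum_k|\xi_k|\,1_{\{\theta^2<|\xi_k|\le1\}}\le C\theta v\log m,\qquad \mathbb P\bigl(\max_k|\xi_k|>1\bigr)\le C\theta v .$$
The terms with $|\xi_k|\le\theta^2$ sum to at most $\theta$. Every step has length at most $|p_1-p_0|+\sum_k|\xi_k|$. So for $L\ge3$ and $r_m:=L\theta\log m\le1$,
$$\mathbb P\bigl(\max_{k<m}|p_{k+1}-p_k|>r_m\bigr)\le Cv(\theta+1/L).$$
Choose universal $L$ and $m_0$ such that, for $m\ge m_0$, we have $r_m\le1$ and the right side is at most $v/24$.

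**Counting exits.** By (5), with probability at least $v/24$ the trajectory starts in $A$, leaves $A$, and has no step longer than $r_m$. Its first exit point then lies in $A^{r_m}\setminus A$. A union bound gives
$$v/24\le4m\,\pi(A^{r_m}\setminus A).$$
For small $r$, take $m$ to be a large universal multiple of $r^{-1}\log(1/r)$, so that $r_m\le r$. For the other $r\le\frac12$, use monotonicity in $r$. Thus, for every Borel $A\subset\mathbb R^{2n}$,
$$\pi(A^r)\ge\pi(A)+\frac{cr}{\log(1/r)}\,\pi(A)(1-\pi(A)). \tag{7}$$

**General endpoints.** Every 1-strongly log-concave measure is a $W_2$ limit of measures satisfying the assumptions of Section 2, by Ornstein–Uhlenbeck smoothing [HZ1, Lemma 3.2]. The optimal plans converge weakly. After decreasing $c$, the right side of (7) is increasing in $\pi(A)$. Apply (7) to the open $\epsilon$-neighbourhood of $A$, use the portmanteau theorem, and let $\epsilon\to0$. This proves (7) for all 1-strongly log-concave endpoints.

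For general $\kappa_i$, the image of $\pi$ under $(x,y)\mapsto(\sqrt{\kappa_0}\,x,\sqrt{\kappa_1}\,y)$ is the optimal plan between two 1-strongly log-concave measures. The measure $\mu_t$ is a $\sigma_t$-Lipschitz image of that plan. $\square$

## 5. Proof of Theorem 2

We find a bottleneck in a Knothe coupling, and then realize that coupling as a limit of Wasserstein midpoints.

**The coupling.** Let $Z$ be a standard Gaussian variable with density $\phi$, and let $\gamma_m$ be the standard Gaussian measure on $\mathbb R^m$. Put
$$a_j=2^{-j},\qquad a=(a_1,\dots,a_m),\qquad h_j(\tau)=\mathbb E\,e^{-|\tau+a_jZ/\sqrt3|}.$$
The $h_j$ are smooth, even and log-concave, and $h_{j-1}(\tau)=\mathbb E\,h_j(\tau+a_jZ)$. The probability measure
$$d\nu(y)=h_m(a\cdot y)\,d\gamma_m(y)/h_0(0)$$
is even and 1-strongly log-concave, and $\nu\le C\gamma_m$.

Write $\tau_j=\sum_{i<j}a_iy_i$. Under $\nu$, the conditional density of $y_j$ given the earlier coordinates is $q_j(\tau_j,\cdot)$, where
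$$q_j(\tau,u)=\phi(u)\,h_j(\tau+a_ju)/h_{j-1}(\tau).$$
The Knothe map $S$ from $\nu$ to $\gamma_m$ has components $S_j=k_j(\tau_j,y_j)$, where $k_j(\tau,\cdot)$ is the increasing map from $q_j(\tau,\cdot)$ to $\phi$. Let $\ell_j=h_j'/h_j$ and $U\sim q_j(\tau,\cdot)$. Differentiating the distribution functions gives
$$\partial_uk_j=\frac{q_j}{\phi(k_j)},\qquad \partial_\tau k_j=\frac{\operatorname{Cov}\bigl(1_{U\le u},\ \ell_j(\tau+a_jU)\bigr)}{\phi(k_j)}.$$

We have $|\ell_j|\le1$. As $j\to\infty$, $\ell_j(a_js)$ converges locally uniformly to the strictly decreasing function $\ell(s)=-\mathbb E\operatorname{sign}(s+Z/\sqrt3)$. Take $\tau=a_js$. By dominated convergence, locally uniformly in $(s,u)$,
$$\partial_uk_j\to1,\qquad \partial_\tau k_j\to\operatorname{Cov}\bigl(1_{Z\le u},\ell(s+Z)\bigr)/\phi(u)>0 .$$
So there is a universal $j_0$ such that
$$|\partial_uk_j|\le2,\quad\partial_\tau k_j\ge c\qquad\text{when }j\ge j_0,\ |u|\le30,\ |\tau|\le30a_j. \tag{8}$$

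**The bottleneck.** Let $\Pi$ be the law of $(S(y),y)$ for $y\sim\nu$, and let $B=\{(S(y),y):a\cdot y\le0\}$. Then $\Pi(B)=\frac12$. We claim that
$$\Pi(B^R\setminus B)\le CR/\sqrt m\qquad(0<R\le8\cdot2^{-m}). \tag{9}$$

Suppose $a\cdot y>0\ge a\cdot y'$ and the corresponding points of the graph are within distance $R$. Then $a\cdot y\le R$. Assume first that $|y|^2\le4m$. Write
$$\tau_j/a_j=(a\cdot y)/a_j-e_j,\qquad e_j=\sum_{i\ge j}2^{j-i}y_i .$$
Young's convolution inequality gives $\sum e_j^2\le16m$. For large $m$, at least $m/2$ indices $j\ge j_0$ therefore satisfy $|y_j|,|e_j|\le10$.

For these indices, (8) applies on the whole segment $[y,y']$. Also $\tau_j(y)-\tau_j(y')$ differs from $a\cdot(y-y')$ by at most $2a_jR$. The mean value theorem gives
$$a\cdot(y-y')\le C\bigl(|S_j(y)-S_j(y')|+|y_j-y_j'|+a_jR\bigr).$$
Squaring and summing over these indices yields $a\cdot y\le CR/\sqrt m$. Therefore
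$$\Pi(B^R\setminus B)\le C\gamma_m\bigl(0<a\cdot y\le CR/\sqrt m\bigr)+C\gamma_m\bigl(0<a\cdot y\le R,\ |y|^2>4m\bigr).$$
Under $\gamma_m$, the variable $a\cdot y$ has bounded density and is independent of the component of $y$ orthogonal to $a$. The squared length of that component exceeds $3m$ with probability at most $C/m$. This proves (9).

**Realization as a midpoint.** Let $D_\epsilon=\operatorname{diag}(\epsilon,\epsilon^2,\dots,\epsilon^m)$. Take independent $X,X',Y'\sim\gamma_m$ and $Y\sim\nu$. Define
$$\mu_0=\operatorname{Law}\tfrac12(X,\ \eta X'),\qquad \mu_1=\operatorname{Law}\tfrac12(D_\epsilon Y+\eta Y',\ Y).$$
For $0<\epsilon,\eta<1$, these are images of even 1-strongly log-concave measures under invertible linear contractions. So they are even and 1-strongly log-concave.

As $\eta\to0$, their optimal plan converges to the plan induced by the unique coupling of $X$ and $Y$ that maximizes $\mathbb E[X\cdot D_\epsilon Y]$. As $\epsilon\to0$, that coupling converges weakly to the Knothe coupling $\Pi$. This is the theorem of Carlier, Galichon and Santambrogio [CGS], which applies to absolutely continuous marginals with finite second moments. Along a suitable sequence, $\mu_{1/2}$ thus converges weakly to the law of $\frac14(S(Y),Y)$.

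Let $A$ be the open $r$-neighbourhood of $B/4$. The portmanteau theorem and (9), with $R=8r$, give both inequalities of Theorem 2 far along the sequence.

The Cheeger constant is the best $h$ in $h\inf_b\int|f-b|\le\int|\nabla f|$. Testing with $f=\min(1,\operatorname{dist}(\cdot,A)/r)$ gives $h\le C/\sqrt m$. The last assertion follows by taking $r=2^{-m}$. $\square$

## 6. Proof of Theorem 3

We use one test function throughout. Put $B_s=\{z:|(z_1,z_2)|\le s\}$, and let $\mathsf m$ be a compactly supported probability measure. Suppose that $N\ge1$ and
$$0<\mathsf m(B_{s+\ell})\le\min\{D\,\mathsf m(B_s),\ e^{-N}\}.$$
Then
$$C_P(\mathsf m)\ge c\ell^2/D,\qquad C_{LS}(\mathsf m)\ge cN\ell^2/D. \tag{10}$$
Indeed, take a smooth $f$ equal to 1 on $B_s$ and to 0 off $B_{s+\ell}$, with $|\nabla f|\le2/\ell$. Then $\operatorname{Var}f\ge\frac12\int f^2$ by Cauchy–Schwarz, and $\operatorname{Ent}f^2\ge N\int f^2$ by Jensen's inequality.

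### An explicit planar example

For $(u,v)\in[0,2]^2$ set
$$x=(u,v^2)\in Q_0=[0,2]\times[0,4],\qquad y=(u^2,v)\in Q_1=[0,4]\times[0,2].$$
These pairs form the graph $\Gamma_*$ of the gradient of the convex function $\Phi_*(x)=\frac13x_1^3+\frac23x_2^{3/2}$. Define
$$E(u,v)=12\max\{1-(uv)^{2/3},\ u^2-1,\ v^2-1\}+u^2+u^4+v^2+v^4-4 .$$
Write $E=V_0(x)=V_1(y)$. Explicitly,
$$V_0(x)=12\max\{1-x_1^{2/3}x_2^{1/3},\ x_1^2-1,\ x_2-1\}+x_1^2+x_1^4+x_2+x_2^2-4,$$
and $V_1(y_1,y_2)=V_0(y_2,y_1)$. Both functions are 2-strongly convex and vanish at $o=(1,1)$.

The derivative of $E$ at $(1,1)$ in the direction $(\alpha,\beta)\neq0$ is
$$\max\{-2\alpha-2\beta,\ 30\alpha+6\beta,\ 6\alpha+30\beta\}>0 .$$
Hence, for some $c_0>0$,
$$c_0|x-o|+|x-o|^2\le V_i(x)\le C|x-o|\quad\text{on }Q_i. \tag{11}$$

On the other hand, $E$ has a critical point at the corner $(0,0)$:
$$E(u,v)=8+O\bigl(|(u,v)|^{4/3}\bigr). \tag{12}$$
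The interpolated point $z=(1-t)x+ty$ satisfies
$$t(1-t)|(u,v)|\le|z|\le2|(u,v)|, \tag{13}$$
so the corner remains critical in the variable $z$.

Now take the plan on $\Gamma_*$ proportional to $uv\,e^{-NE}\,du\,dv$. It is optimal, and its marginals are
$$\mu_0\propto x_1e^{-NV_0}dx,\qquad \mu_1\propto y_2e^{-NV_1}dy .$$
They are $2N$-strongly log-concave, so $C_{LS}(\mu_i)\le1/(2N)$. For log-concave measures $C_P\le C\int|x-o|^2$ [Bo], so (11) gives $C_P(\mu_i)\le C/N^2$.

On $B_{2N^{-3/4}}$, (12) and (13) give $|NE-8N|\le C_t$. For large $N$, (10) therefore applies with $s=\ell=N^{-3/4}$ and $D=C_t$. We obtain
$$C_{LS}(\mu_t)\ge c_t\sqrt N\,\max_iC_{LS}(\mu_i),\qquad C_P(\mu_t)\ge c_t\sqrt N\,\max_iC_P(\mu_i).$$
This already rules out any uniform bound. To get infinite constants, we implant the example in the tails of an arbitrary pair.

### Stability of the example

For $n>2$, append a coordinate $w\in[-1,1]^{n-2}$ to both $x$ and $y$. Add $|w|+|w|^2$ to each $V_i$, add $|w|^2/2$ to $\Phi_*$, and put $o=(1,1,0)$. Then (11) still holds, and $V_1\circ\nabla\Phi_*=V_0$.

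**Lemma 9.** *Let $\mathsf m_i^N\propto e^{-V_i^N}1_{Q_i}$, where $V_i^N/N\to V_i$ uniformly. Then the support of the optimal plan between $\mathsf m_0^N$ and $\mathsf m_1^N$ lies within distance $o(1)$ of $\Gamma_*$.*

*Proof.* Take convex Kantorovich potentials $\varphi_N$ on $Q_0$ and $\psi_N$ on $Q_1$, conjugate to each other, with $\varphi_N(o)=0$. They are uniformly Lipschitz. Pass to a subsequence along which they converge uniformly to $\varphi$ and $\psi$.

Suppose $\varphi$ is differentiable at an interior point $x$. Any given neighbourhood of $\nabla\varphi(x)$ contains, for large $N$, the image under $\nabla\varphi_N$ of a fixed neighbourhood of $x$. Comparing masses on the exponential scale gives
$$V_1(\nabla\varphi(x))\le V_0(x).$$

For $0<\theta<1$, let $\hat x$ maximize $\theta\varphi(x)+(1-\theta)o\cdot x-\Phi_*(x)$ on $Q_0$. The gradients of the first two terms together lie in a compact subset of the interior of $Q_1$. On each face of $Q_0$, the normal component of $\nabla\Phi_*$ takes its corresponding extreme value on $Q_1$. So moving inward from a face increases the function, and $\hat x$ is interior.

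At $\hat x$ the convex function $\varphi$ is touched from above by a smooth function. It is therefore differentiable there, and
$$\nabla\Phi_*(\hat x)=\theta\nabla\varphi(\hat x)+(1-\theta)o .$$
By convexity, $V_0(\hat x)=V_1(\nabla\Phi_*(\hat x))\le\theta V_0(\hat x)$. Hence $\hat x=o$ and $\nabla\varphi(o)=o$. Letting $\theta\to1$ shows that $\varphi-\Phi_*$ is maximal at $o$. By symmetry, so is $\psi-\Psi_*$, where $\Psi_*$ is the conjugate of $\Phi_*$.

Since $\nabla\varphi(o)=o$, the two maxima add up to zero. But $(\varphi-\Phi_*)(x)+(\psi-\Psi_*)(y)\ge0$ on $\Gamma_*$. So both differences are constant, with sum zero. Every limit of support points thus satisfies $\Phi_*(x)+\Psi_*(y)=x\cdot y$, and lies on $\Gamma_*$. $\square$

**Lemma 10.** *In the setting of Lemma 9, uniformly for $t$ in a compact subset $I$ of $(0,1)$,*
$$N^2C_P(\mathsf m_t^N)\to\infty,\qquad N\,C_{LS}(\mathsf m_t^N)\to\infty .$$

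*Proof.* Fix a small $r>0$. The normalizing constants are $e^{o(N)}$. Lemma 9, (12) and (13) give, uniformly in $t\in I$,
$$\mathsf m_t^N(B_r)\ge e^{-N(8+o(1))},\qquad \mathsf m_t^N(B_{2r})\le e^{-N(8-C_Ir^{4/3}-o(1))}.$$
Divide $[r,2r]$ into $\lceil2C_INr^{4/3}\rceil$ equal intervals. For large $N$, their length is $\ell\ge c_Ir^{-1/3}/N$, and across at least one of them $\mathsf m_t^N(B_s)$ grows by a factor of at most $e$. By (10), both quantities in the lemma are eventually at least $c_Ir^{-2/3}$. Now let $r\to0$. $\square$

### The category argument

Let $\kappa=1$ and $\mathsf C=C_{LS}$ in case (a). Let $\kappa=0$ and $\mathsf C=C_P$ in case (b).

The absolutely continuous $\kappa$-strongly log-concave measures are exactly the elements of their $W_2$ closure that have nondegenerate covariance. They form an open subset of a complete metric space, so the space of pairs is a Baire space.

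For $k\ge2$, let $\mathcal F_k$ be the set of pairs with $\mathsf C(\mu_t)\le k$ for some $t\in[1/k,1-1/k]$. This set is closed, because $\mu_t$ depends continuously on $(\mu_0,\mu_1,t)$ and $\mathsf C$ is lower semicontinuous. It remains to show that $\mathcal F_k$ has empty interior.

By inf-convolution, the pairs $(e^{-U_0},e^{-U_1})$ in which each $U_i-\kappa|x|^2/2$ is convex and Lipschitz are dense. Fix such a pair, with Lipschitz constant $L$. Let $R=\sqrt N$ in case (a) and $R=c_0N/L$ in case (b). On $Q_i$ define
$$V_i^N(x)=\max\{U_i(R(x-o)),\ NV_i(x)-N^{3/4}\}.$$
By (11), $U_i(R(x-o))\le NV_i(x)+O(\sqrt N)$. Hence $V_i^N/N\to V_i$ uniformly.

Let $\mu_i^N$ be the image of $\mathsf m_i^N$ under $x\mapsto R(x-o)$. It is $\kappa$-strongly log-concave. Its unnormalized potential is at least $U_i$. At each fixed point $\xi$ it eventually equals $U_i$, because $NV_i(o+\xi/R)=O(\sqrt N)$. By dominated convergence, $\mu_i^N\to e^{-U_i}dx$ in $W_2$.

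Finally, $\mathsf C(\mu_t^N)=R^2\,\mathsf C(\mathsf m_t^N)$, which tends to infinity uniformly on $[1/k,1-1/k]$ by Lemma 10. So $\mathcal F_k$ has empty interior, and the complement of $\bigcup_k\mathcal F_k$ is a dense $G_\delta$ set. $\square$
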